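\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\MP}{\mathcal P}
\newcommand{\MQ}{\mathcal Q}
\newcommand{\MW}{\mathcal W}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\aL}{\mathsf L}
\newcommand{\aD}{\mathsf D}
\newcommand{\aR}{\mathsf R}
\newcommand{\aH}{\mathsf H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\out}{out}
\newcommand{\cells}[1]{\foreach \x/\y in {#1}{\filldraw[fill=gray!30] (\x,\y) rectangle ++(1,1);}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
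\newtheorem{definition}[theorem]{Definition}

\title{Primality of polyomino ideals is coNP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A central problem on polyomino ideals is to recognize, from the shape of the polyomino, which of them are prime. We prove that over any field this problem is coNP-complete. The same holds for the Cohen--Macaulay property and for the absence of zig-zag walks, while radicality is coNP-hard. The upper bounds come from a description of the coordinate ring by a quiver, which also shows that the coordinate ring of every prime polyomino is Cohen--Macaulay and Koszul.
\end{abstract}

\maketitle

\section{Introduction}

A polyomino $\MP$ is a finite edge-connected set of unit squares of the plane grid. Qureshi \cite{Qu} attached to it the ideal $I_\MP$ generated by the $2$-minors of the rectangles inside $\MP$, with coordinate ring $\KK[\MP]$. Much of the subsequent work aims at reading the algebraic properties of $I_\MP$, primality and radicality above all, from the picture of $\MP$. See \cite{NQ} for a survey and Section~\ref{sec:pre} for the notation.

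When $\MP$ has no holes, $\KK[\MP]$ is a Koszul Cohen--Macaulay domain \cite{HM,HQS,QSS}. A rectangle with one convex hole is prime as well \cite{HQ,Sh}. Mascia, Rinaldo and Romeo \cite{MRR} found an obstruction to primality, the zig-zag walk, and conjectured that it is the only one. They confirmed this for at most $14$ cells and for grid polyominoes. Later results treat closed paths \cite{CN}, weakly closed paths \cite{CNU}, dilated closed paths \cite{La}, and classes with quadratic Gr\"obner bases \cite{MRR2,WG}. All of these concern special families. Here we determine how difficult the general problem is.

\begin{theorem}\label{thm:main}
Let $\KK$ be any field. For a polyomino $\MP$, given as a list of cells, each of the following properties is coNP-complete to decide:
\begin{enumerate}
\item $I_\MP$ is prime;
\item $\KK[\MP]$ is Cohen--Macaulay;
\item $\MP$ has no zig-zag walk.
\end{enumerate}
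Moreover, deciding whether $I_\MP$ is radical is coNP-hard, and computing the height of $I_\MP$ is NP-hard.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no condition that can be tested in polynomial time characterizes the prime polyominoes, or the radical ones. Unless $\mathrm{NP}=\mathrm{coNP}$, there is not even a structure theorem that builds every prime polyomino by a short sequence of efficiently checkable steps. Non-primality, on the other hand, always has a short certificate. For comparison, several computations with arbitrary toric ideals are NP-hard \cite{CO}, whereas one can decide in polynomial time whether the binomials of a lattice basis generate a positively graded toric ideal \cite{FMS}.

In Section~\ref{sec:quiver} we prove the upper bounds. We realize $\KK[\MP]$ as the degree zero part of a ring attached to a quiver, and estimate the depth of the terms of a Koszul complex. The resulting certificate is the complement of an admissible set in the sense of \cite{HH,CNV}. The method also extends two properties of simple polyominoes to all prime ones.

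\begin{theorem}\label{thm:koszul}
If $I_\MP$ is prime, or merely unmixed, then $\KK[\MP]$ is Cohen--Macaulay and Koszul.
\end{theorem}

In Section~\ref{sec:network} we obtain all the lower bounds from one construction.

\begin{theorem}\label{thm:reduction}
From a $3$-CNF formula $\Phi$ one can construct in polynomial time a polyomino $\MP$ with the following properties over every field.
\begin{enumerate}
\item If $\Phi$ is unsatisfiable, then $I_\MP$ is prime.
\item If $\Phi$ is satisfiable, then $\MP$ has a zig-zag walk, $I_\MP$ is not radical, and the height of $I_\MP$ is less than the number of cells of $\MP$.
\end{enumerate}
\end{theorem}

The logical scheme is that of paths avoiding forbidden pairs, due to Gabow, Maheshwari and Osterweil \cite{GMO}. The main new ingredient is a small simple polyomino, the \emph{gate}. A zig-zag walk can pass through it in two ways, but an obstruction to primality can neither switch from one way to the other nor profit from using both.

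\section{Preliminaries}\label{sec:pre}

We follow the terminology of \cite{Qu,MRR}, and identify an interval $[a,b]$ of $\ZZ^2$ with the closed rectangle it spans. Let $\MP$ be a polyomino. We write $V=V(\MP)$ for its vertex set and $\rank(\MP)$ for its number of cells. It is \emph{simple} if it has no holes. An \emph{inner interval} is a rectangle $I=[a,b]$ of positive width and height all of whose cells are in $\MP$. If $c,d$ are its other two corners, its \emph{inner $2$-minor} is $x_ax_b-x_cx_d$, and we put $\partial I=e_a+e_b-e_c-e_d\in\ZZ^V$. The inner $2$-minors generate $I_\MP\subset S=\KK[x_v\mid v\in V]$, and $\KK[\MP]=S/I_\MP$. A maximal horizontal or vertical segment made of edges of cells of $\MP$ (a maximal edge interval) will be called a \emph{line} of $\MP$.

\begin{definition}[\cite{MRR}]
A \emph{zig-zag walk} is a cyclic sequence $\MW:I_1,\dots,I_\ell$ of distinct inner intervals, where $I_i$ has pairs of opposite corners $\{v_i,z_i\}$ and $\{v_{i+1},u_i\}$, such that
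\begin{enumerate}
\item[(Z1)] $I_i\cap I_{i+1}=\{v_{i+1}\}$ for every $i$;
\item[(Z2)] $v_i$ and $v_{i+1}$ lie on a common line for every $i$;
\item[(Z3)] no inner interval contains $z_i$ and $z_j$ with $i\ne j$.
\end{enumerate}
\end{definition}

Put $f_\MW=\prod x_{z_i}-\prod x_{u_i}$. Then $x_{v_i}f_\MW\in I_\MP$ for all $i$, and $I_\MP$ is not prime \cite[Proposition 3.5, Corollary 3.6]{MRR}.

Let $\Lambda\subset\ZZ^V$ be spanned by all the $\partial I$. The vectors $\partial C$ of the cells span $\Lambda$ and are unitriangular with respect to the lower left corners. So they form a basis, and $\Lambda$ is saturated. By \cite{ES}, the ideal $L_\MP=I_\MP:(\prod_v x_v)^\infty$ is prime of height $\rank(\MP)$ over every field; see also \cite{Qu}. It is a minimal prime of $I_\MP$, of dimension
\[
d_\MP=|V|-\rank(\MP).
\]

\begin{definition}
A set $W\subseteq V$ is \emph{closed} if, whenever it contains two opposite corners of an inner interval, it contains all four. Let $\Lambda_W$ be spanned by the $\partial I$ for which all corners of $I$ are in $W$. The \emph{defect} of $W$ is
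\[
\delta(W)=\delta_\MP(W)=|V\setminus W|-\rank(\MP)+\rank\Lambda_W .
\]
\end{definition}

Note that $\delta(V)=0$. Closed sets are the complements of the admissible sets used in \cite{CNV} to describe the minimal primes of $I_\MP$. We need only the following observation. Over $\overline\KK$, the support of any zero of $I_\MP$ is closed. For closed $W$, the set $Z_W$ of zeros with support $W$ is the subgroup of $(\overline\KK{}^*)^W$ defined by the characters in $\Lambda_W$. Hence
\begin{equation}\label{eq:dim}
\dim Z_W=d_\MP-\delta(W),\qquad \height I_\MP=\rank(\MP)+\min_{W\text{ closed}}\delta(W).
\end{equation}

\section{The quiver of a polyomino and certificates of non-primality}\label{sec:quiver}

We begin with an arbitrary finite acyclic quiver $\Gamma$. A node is \emph{internal} if it is neither a source nor a sink, and $\out(\tau)$ is the number of arrows leaving $\tau$. A \emph{route} is a path from a source to a sink. Let $N(\Gamma)$ be the number of arrows minus the number of internal nodes.

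Let $A$ be the polynomial ring on the arrows. We grade it by the free abelian group on the internal nodes: an arrow $\tau\to\sigma$ has degree $e_\tau-e_\sigma$, where $e_\tau=0$ if $\tau$ is not internal. Since a flow decomposes into paths, $A_0$ is generated by the routes. So every component $A_\gamma$ is a finitely generated graded module over the polynomial ring $T$ with one variable for each route. We call a degree $\gamma$ \emph{small} if $-1\le\gamma_\tau\le\out(\tau)-1$ for every internal node $\tau$.

\begin{lemma}\label{lem:depth}
Suppose that exactly two arrows enter each internal node. If $\gamma$ is small, then $\depth_TA_{-\gamma}\ge N(\Gamma)$.
\end{lemma}

\begin{proof}
We use induction on the number of internal nodes. If there is none, then $A=T$ and the claim is clear. Otherwise choose an internal node $\tau$ whose outgoing arrows $b_1,\dots,b_k$ all end in sinks. Let $a_1,a_2$ be its incoming arrows, with tails $\tau_1,\tau_2$. Form $\Gamma'$ by deleting $\tau$ and replacing these $k+2$ arrows with the $2k$ composites $y_{ij}=a_ib_j$. Then $\Gamma'$ satisfies the hypothesis, has the same routes, and has $N(\Gamma')=N(\Gamma)+k-1$. Let $A'$ be its polynomial ring.

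Put $e=\gamma_\tau$ and $E=\bigoplus_{n\ge0}\KK[a_1,a_2]_{n+e}\otimes\KK[b_1,\dots,b_k]_n$. This $\KK[y_{ij}]$-module consists of the sections of $\mathcal O(e)$ on the subbundle of $\mathbb P^1\times\mathbb A^{2k}$ defined by the $k$ equations $a_2y_{1j}=a_1y_{2j}$. There is no higher cohomology, because $e\ge-1$. Pushing forward the Koszul complex of these equations gives a multigraded free resolution of $E$, of Eagon--Northcott type \cite[Theorem 5.1.2]{We}. Its generators come from the spaces
\[
\textstyle\bigwedge^j\KK^k\otimes H^i(\mathbb P^1,\mathcal O(e-j)),\qquad 0\le j\le k,\quad i=0,1,
\]
placed in homological degree $j-i$. Their degrees in $a_1,a_2$ are $(j+p,j+q)$ with $p+q=e-j$, where $p,q\ge0$ if $i=0$ and $p,q\le-1$ if $i=1$. In the first case $j\le e$ and $0\le j+p\le e$. In the second, $e+1\le j+p\le j-1$. The same bounds hold for $j+q$. Since $-1\le e\le k-1$, the resolution has length at most $k-1$, and both degrees of every generator lie in $[0,k-1]$.

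Let $\gamma'$ be $\gamma$ without its $\tau$-coordinate. Adjoin the remaining arrows to the resolution and take the component of degree $-\gamma'$. We get a resolution of $A_{-\gamma}$, of length at most $k-1$, by sums of modules $A'_{-\gamma''}$ with
\[
\gamma''=\gamma'+m_1e_{\tau_1}+m_2e_{\tau_2},\qquad 0\le m_1,m_2\le k-1 .
\]
Each $a_i$ has been replaced with $k$ arrows, so $\gamma''$ is small for $\Gamma'$. By induction these modules have depth at least $N(\Gamma)+k-1$, and the depth lemma concludes the proof.
\end{proof}

Now let $\MP$ be a polyomino. Consider the lattice rectangles contained in the union of the cells of $\MP$, allowing width or height zero. A \emph{slab} is such a rectangle that is maximal among those with the same vertical range. Distinct slabs with the same vertical range are disjoint, and the slabs of height zero are the horizontal lines.

Let $\sigma$ be a slab with vertical range $[j,j']$, $j<j'$. We write $\sigma^-$ and $\sigma^+$ for the slabs meeting $\sigma$ with vertical ranges $[j,j'-1]$ and $[j+1,j']$. If $\sigma$ has height at least two, we put $\sigma^\circ=(\sigma^-)^+=(\sigma^+)^-$.

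\begin{definition}
The nodes of the quiver $\Gamma_\MP$ are the slabs, together with one new sink for each vertical line. For each slab $\sigma$ of positive height there are arrows $\alpha_\sigma:\sigma^-\to\sigma$ and $\beta_\sigma:\sigma^+\to\sigma$. The sink of a vertical line receives one arrow, from the slab that contains this line and has the same vertical range. For each slab $\sigma$ of height at least two we set
\[
q_\sigma=\alpha_\sigma\beta_{\sigma^-}-\beta_\sigma\alpha_{\sigma^+}\in A,\qquad \deg q_\sigma=e_{\sigma^\circ}-e_\sigma .
\]
\end{definition}

A vertical segment across a slab is either a line or can be prolonged, so every slab has an outgoing arrow. Thus the internal nodes are the slabs of positive height, and Lemma~\ref{lem:depth} applies. Let $\mathbf q$ be the sequence of all the $q_\sigma$.

\begin{lemma}\label{lem:quiver}
The following hold.
\begin{enumerate}
\item $(A/(\mathbf q))_0\cong\KK[\MP]$.
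\item The length of $\mathbf q$ is $N(\Gamma_\MP)-d_\MP$.
\item The sum of the degrees of any subset of $\mathbf q$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a route the vertical range grows and the horizontal range does not. So a route joins a horizontal and a vertical line that meet in a vertex $v$, and we call it a route for $v$. The routes for $v$ correspond to the ways of extending the point $v$ to its vertical line by unit steps up and down. A slab lies on one of them if and only if it contains $v$.

Interchanging two consecutive steps changes a route by a multiple of some $q_\sigma$. Hence sending $x_v$ to any route for $v$ defines a surjection $S\to(A/(\mathbf q))_0$. An inner interval lies in a slab $\sigma$. Choose paths to $\sigma$ from the two horizontal lines through its corners, and from $\sigma$ to the two vertical ones. Both terms of the inner $2$-minor map to the product of these four paths. So the surjection factors through $\KK[\MP]$.

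For the inverse, factor a monomial of $A_0$ into routes and take the product of the corresponding $x_v$ in $\KK[\MP]$. A factorization amounts to matching, at each internal node, the incoming with the outgoing arrows of the monomial. So any two factorizations are linked by steps in which two routes through a common slab exchange their final parts. Such a step exchanges the first coordinates of two vertices of that slab, and does not change the product in $\KK[\MP]$. We obtain a homomorphism $A_0\to\KK[\MP]$.

Let $m$ be a monomial with $mq_\sigma\in A_0$. Factor $m\alpha_\sigma\beta_{\sigma^-}$ so that $\beta_{\sigma^-}$ and $\alpha_\sigma$ lie on one route. Replacing them with $\alpha_{\sigma^+}$ and $\beta_\sigma$ gives a route for the same vertex. So $mq_\sigma$ maps to zero, and the two maps are mutually inverse.

(2) Let $n_1$ be the number of slabs of height one, $n_2$ the number of taller slabs, and $l$ the number of vertical lines. Then $N(\Gamma_\MP)=n_1+n_2+l$. The number of vertical edges of $\MP$ equals both $\rank(\MP)+n_1$ and $|V|-l$. Hence $d_\MP=n_1+l$.

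(3) The lower bound is clear. For the upper bound we count the slabs $\sigma$ with $\sigma^\circ=\tau$. Suppose that $p$ arrows $\alpha$ and $p'$ arrows $\beta$ leave $\tau$. The horizontal ranges of their heads form two families of pairwise disjoint intervals. The slab $\sigma$ is determined by $(\sigma^+,\sigma^-)$, which gives an intersecting pair with one member in each family. There are at most $\max(0,p+p'-1)\le\out(\tau)-1$ such pairs.
\end{proof}

We now take a graded strand of a Koszul complex, a device familiar from the study of diagonal subalgebras \cite{CHTV}.

\begin{proposition}\label{prop:CM}
If $\height I_\MP=\rank(\MP)$, then $\KK[\MP]$ is Cohen--Macaulay and Koszul.
\end{proposition}

\begin{proof}
Let $C_\bullet$ be the degree zero part of the Koszul complex of $\mathbf q$ over $A$. Thus $C_i=\bigoplus C_\Theta$, where $\Theta$ runs over the sets of $i$ slabs of height at least two, and $C_\Theta=A_{-\gamma}$ with $\gamma=\sum_{\sigma\in\Theta}\deg q_\sigma$. By Lemmas~\ref{lem:depth} and~\ref{lem:quiver}, each $C_i$ has depth at least $N=N(\Gamma_\MP)$. Also $H_0(C_\bullet)=\KK[\MP]$, and all $H_i(C_\bullet)$ are $\KK[\MP]$-modules.

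By hypothesis $\dim\KK[\MP]=d_\MP$. Lift a homogeneous system of parameters to a sequence $\theta$ in $T$, and tensor $C_\bullet$ with the Koszul complex of $\theta$. The result has length $N$, terms of depth at least $N$, and homology of finite length. By the acyclicity lemma \cite[Lemme 1.8]{PS}, it has no homology in positive degrees. Now remove the elements of $\theta$ one at a time. The long exact sequences and Nakayama's lemma show that $C_\bullet$ is acyclic and that $\theta$ is regular on $\KK[\MP]$. So $\KK[\MP]$ is Cohen--Macaulay.

For the Koszul property, grade $B=A_0$ and $C_\bullet$ by the number of arrows ending in sinks of $\Gamma_\MP$. We use the theorem of Danilov, Karzanov and Koshevoy \cite{DKK} that the polytope of routes of any acyclic quiver has a regular unimodular flag triangulation. Equivalently, the ideal of relations among the routes has an initial ideal generated by squarefree quadratic monomials.

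Fix $\Theta$. For each $\sigma\in\Theta$, add to $\Gamma_\MP$ an arrow from a new source to $\sigma$ and, if $\sigma^\circ$ is internal, an arrow from $\sigma^\circ$ to a new sink. In the algebra of routes of the enlarged quiver, $B$ is the part of degree zero in the new arrows, and $C_\Theta$ is the part of degree one in each of them. Pass to a quadratic initial ideal. Then $B$ degenerates to an algebra $B'$ with quadratic monomial relations. The module $C_\Theta$ degenerates to a direct sum of cyclic modules $\mu B'$, where $\mu$ is a standard monomial in the routes that use new arrows.

The annihilator of each $\mu$ is generated by variables, so $\mu B'$ has a linear resolution over $B'$. A factor of $\mu$ that ends in an old sink starts at a new source, so $\deg\mu\le|\Theta|$. Betti numbers do not decrease under degeneration. Therefore $B$ is Koszul and $\reg_BC_i\le i$. Since $C_\bullet$ resolves $\KK[\MP]$, we get $\reg_B\KK[\MP]=0$. Finally, a quotient $R$ of a Koszul algebra $B$ with $\reg_BR\le1$ is Koszul \cite{CDR}.
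\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\MP$ be a polyomino.
\begin{enumerate}
\item The following are equivalent: $\KK[\MP]$ is Cohen--Macaulay; $I_\MP$ is unmixed; $\height I_\MP=\rank(\MP)$; $\delta(W)\ge0$ for every closed set $W$.
\item $I_\MP$ is prime if and only if $\delta(W)>0$ for every closed set $W\ne V$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $I_\MP$ is unmixed, it has the height of its minimal prime $L_\MP$; this implication is due to \cite{HHM}. The rest follows from \eqref{eq:dim} and Proposition~\ref{prop:CM}.

(2) If $I_\MP$ is prime, it equals $L_\MP$. Its zero set is then the closure of the torus $Z_V$, so the other $Z_W$ have smaller dimension. Conversely, suppose that the inequalities hold. By (1), all associated primes of $I_\MP$ have dimension $d_\MP$. By \eqref{eq:dim}, none of them contains a variable. Hence $I_\MP=L_\MP$.
\end{proof}

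Theorem~\ref{thm:koszul} follows from Proposition~\ref{prop:CM} and Corollary~\ref{cor:criterion}.

\section{Network polyominoes}\label{sec:network}

We assemble polyominoes from six kinds of \emph{pieces}, shown in Figure~\ref{fig:pieces}. A piece has \emph{arms}, which are half-strips of width one and will later be cut to finite length. One side of each arm is its \emph{track}. Certain pairs of arms are called \emph{passages}. Put
\[
\aL=(-\infty,1]\times[1,2],\qquad \aD=[1,2]\times(-\infty,1],\qquad \aR=[0,\infty)\times[0,1],
\]
with tracks on $y=1$, $x=1$ and $y=1$ respectively. Let $\aL',\aD'$ be the images of $\aL,\aD$ under the half-turn $(x,y)\mapsto(1-x,1-y)$.

\begin{definition}
Up to symmetries of the grid, the pieces are the following.
\begin{enumerate}
\item The \emph{bend} $[0,1]^2\cup\aL\cup\aD$, with passage $\aL\aD$.
\item The \emph{jog} $\aL\cup\aR$, with passage $\aL\aR$.
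\item The \emph{crossing} $(\mathbb R\times[0,1])\cup([0,1]\times\mathbb R)$, with tracks on $y=1$ and $x=1$. Its two pairs of opposite arms are its passages.
\item The \emph{fork} $\aL\cup\aD\cup\aR$, with passages $\aL\aD$ and $\aL\aR$.
\item The \emph{gate} $[0,1]^2\cup\aL\cup\aD\cup\aL'\cup\aD'$, with passages $\aL\aD$ and $\aL'\aD'$.
\item The \emph{hub} $[-1,1]^2\cup\aH_0\cup\dots\cup\aH_3$. Here $\aH_0=(-\infty,0]\times[1,2]$ has its track on $y=1$, and $\aH_i$ is its image under $i$ counterclockwise quarter-turns about the origin. Any two arms form a passage.
\end{enumerate}
Forks, gates and hubs are called \emph{principal}.
\end{definition}

Points of a piece are always given in these coordinates. Whatever we say about a passage $\aL\aD$ applies to $\aL'\aD'$ through the half-turn.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.38]
\begin{scope}
\cells{-2/1,-1/1,0/1,0/0,1/0,1/-1,1/-2}
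\draw[line width=2pt] (-2,1)--(1,1)--(1,-2);
\node at (-2.6,1.5) {$\aL$}; \node at (2.7,-1.5) {$\aD$};
\node at (0.5,-3.2) {bend};
\end{scope}
\begin{scope}[shift={(11,0)}]
\cells{-2/1,-1/1,0/1,0/0,1/0,2/0}
\draw[line width=2pt] (-2,1)--(3,1);
\node at (-2.6,1.5) {$\aL$}; \node at (3.7,0.5) {$\aR$};
\node at (0.5,-3.2) {jog};
\end{scope}
\begin{scope}[shift={(22,0)}]
\cells{-2/0,-1/0,0/0,1/0,2/0,0/1,0/2,0/-1,0/-2}
\draw[line width=2pt] (-2,1)--(3,1) (1,-2)--(1,3);
\node at (0.5,-3.2) {crossing};
\end{scope}
\begin{scope}[shift={(0,-9.5)}]
\cells{-2/1,-1/1,0/1,0/0,1/0,2/0,3/0,1/-1,1/-2}
\draw[line width=2pt] (-2,1)--(4,1) (1,1)--(1,-2);
\node at (-2.6,1.5) {$\aL$}; \node at (2.7,-1.5) {$\aD$}; \node at (4.7,0.5) {$\aR$};
\node at (0.5,-4.2) {fork};
\end{scope}
\begin{scope}[shift={(11,-9.5)}]
\cells{-3/1,-2/1,-1/1,0/1,0/0,1/0,1/-1,1/-2,1/-3,0/-1,2/-1,3/-1,-1/0,-1/2,-1/3}
\draw[line width=2pt] (-3,1)--(1,1)--(1,-3) (4,0)--(0,0)--(0,4);
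\node at (-3.6,1.5) {$\aL$}; \node at (2.7,-2.5) {$\aD$};
\node at (4.8,-0.5) {$\aL'$}; \node at (-1.8,3.5) {$\aD'$};
\node at (0.5,-4.2) {gate};
\end{scope}
\begin{scope}[shift={(22.5,-9.5)}]
\cells{-1/-1,0/-1,-1/0,0/0,-1/1,-2/1,-3/1,-2/-1,-2/-2,-2/-3,0/-2,1/-2,2/-2,1/0,1/1,1/2}
\draw[line width=2pt] (-3,1)--(0,1) (-1,-3)--(-1,0) (3,-1)--(0,-1) (1,3)--(1,0);
\node at (-3.9,1.5) {$\aH_0$}; \node at (-2.9,-2.5) {$\aH_1$};
\node at (3.9,-1.5) {$\aH_2$}; \node at (2.9,2.5) {$\aH_3$};
\node at (0,-4.2) {hub};
\end{scope}
\end{tikzpicture}
\caption{The six pieces, with their tracks in bold.}\label{fig:pieces}
\end{figure}

Let $\Phi$ be a $3$-CNF formula. We first describe an abstract network of principal pieces, whose arms are joined in pairs by \emph{wires}.

A \emph{choice} with two branches consists of two forks, one wire joining their arms $\aD$, and one joining their arms $\aR$. The two arms $\aL$ are its ends. Inserting a second such choice into one branch gives a choice with three branches. Connect in series a two-branch choice for each variable, with branches labelled true and false, and a three-branch choice for each clause, with branches labelled by its literals. For each occurrence of a literal in a clause, take a gate. Insert its passage $\aL\aD$ into the branch of that occurrence. Insert its passage $\aL'\aD'$ into the branch of the variable that makes the literal false. We call the result a \emph{chain}.

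The \emph{network} of $\Phi$ has two hubs and two copies of the chain. In each hub, $\aH_1$ is joined to $\aH_0$ through one copy of the chain. A wire called the \emph{bridge} joins the two arms $\aH_2$. A wire called the \emph{stem} joins the arm $\aH_3$ of the first hub to the arm $\aL$ of one more fork, the \emph{special fork}. The arms $\aD$ and $\aR$ of the special fork are joined by a wire called the \emph{loop}. The arm $\aH_3$ of the second hub is left free.

A \emph{trail} is a walk along wires and passages that uses no wire twice. It is \emph{legal} if it does not use both passages of any gate.

\begin{lemma}\label{lem:trail}
If $\Phi$ is unsatisfiable, there is no legal closed trail. If $\Phi$ is satisfiable, each chain is traversed by a legal closed trail that closes up through the passage $\aH_0\aH_1$ of its hub.
\end{lemma}

\begin{proof}
The bridge and the stem each disconnect the network, and the loop can only be continued by the stem. So a closed trail uses none of these three wires. Orient the wires of a chain from its first end to its last. Every passage in the chain joins an incoming wire to an outgoing one, so a closed trail must traverse a whole chain. In doing so it selects a truth assignment and one literal in each clause. It is legal exactly when all the selected literals are true.
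\end{proof}

We now draw the network. For each principal type, fix once and for all a way of prolonging its tracks to non-crossing rectilinear paths that end pointing upwards. We take their segments long and far apart, say at distance at least $100$ away from the piece itself. Let $M$ be a constant much larger than these three patterns. Place the $i$-th principal piece, with its pattern, at $(Mi,0)$, and cut off the free arm after ten cells. Continue both ends of the $j$-th wire up to height $Mj$ and join them horizontally. Every wire now turns at least twice, and wires meet only in transversal crossings.

Put a bend at each turning point and a crossing at each crossing point, with their tracks on the wires. If two consecutive pieces have their facing arms on opposite sides of the wire, put a jog halfway between them. Finally, cut each two facing arms so that they meet halfway, in a common unit edge called a \emph{joint}. The union of the pieces is the \emph{network polyomino} $\MP$ of $\Phi$. It is a polyomino because the network is connected. It has $O(|\Phi|^2)$ cells and can be constructed in polynomial time.

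Each piece is a simple polyomino, and pieces meet only in joints. The maximal strip of cells crossing a joint is called a \emph{corridor}. It passes through some crossings and ends in arms of two other pieces. Since every wire turns, at least one of these two is a bend or a jog. An inner interval that contains an endpoint of a joint lies in the corridor of that joint. Every other inner interval lies in a single piece.

We treat the unsatisfiable case first. Let $W$ be a closed set that contains at least one endpoint of every joint. Call a joint, and the two arms ending in it, \emph{active} if exactly one of its endpoints is in $W$. We divide the active arms of each piece into nonempty \emph{groups} as follows.
\begin{itemize}
\item In a bend, a jog or a hub, they form one group.
\item In a fork they form one group, except that $\aR$ is a group by itself when $\aD$ and $\aR$ are both active.
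\item In a crossing or a gate they are grouped by passage, except that the groups of a gate with four active arms are $\{\aL,\aD\}$, $\{\aL'\}$ and $\{\aD'\}$.
\end{itemize}
Thus two arms in the same group always form a passage.

\begin{lemma}\label{lem:local}
Let $\MQ$ be a piece and $W_\MQ=W\cap V(\MQ)$. Then $\delta_\MQ(W_\MQ)$ is at least the number of groups of $\MQ$, and it is positive if $W_\MQ\ne V(\MQ)$.
\end{lemma}

\begin{proof}
Let $G$ be the connected bipartite graph on the lines of $\MQ$ in which each vertex of $\MQ$ is an edge joining its two lines. Since $\MQ$ is simple, $\KK[\MQ]$ is the edge ring of $G$ \cite[Theorem 2.2]{QSS}. The closed set $W_\MQ$ is the support of a point of this toric variety, so it is the set of generators on a face of the edge cone. This has two consequences.

First, let $\kappa$ be the number of components of the spanning subgraph of $G$ with edge set $W_\MQ$. The face has codimension $\kappa-1$, so \eqref{eq:dim} gives $\delta_\MQ(W_\MQ)=\kappa-1$.

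Second, there is a real function $p$ on the lines such that $p(h)\le p(v)$ whenever a horizontal line $h$ meets a vertical line $v$, with equality exactly when they meet in $W_\MQ$. The function $p$ is constant on components. It takes different values on the two sides of an active arm, and we call these sides \emph{low} and \emph{high} accordingly.

If $W_\MQ\ne V(\MQ)$, then $p$ is not constant and $\kappa\ge2$. This proves the last assertion and settles the case of one group.

Suppose that a horizontal and a vertical arm are active, and that both sides of the first meet both sides of the second. Then $p$ takes at least three values, so $\kappa\ge3$. This settles crossings and forks with two groups. It also gives $\kappa\ge3$ for a gate in which $\aL,\aD'$ or $\aL',\aD$ are active.

Suppose next that $\aL$ and $\aL'$ are active in a gate, with low sides $h$ and $h'$. Every path in $G$ from $h$ to $h'$ passes through one of the four vertical lines $x=-1,0,1,2$. Each of these meets both sides of $\aL$ or both sides of $\aL'$, so its value exceeds $p(h)$ or $p(h')$. Hence $p$ is not constant along any such path, and $h,h'$ lie in different components. Of the two high sides, let $h''$ be one with the larger value. Then $p(h'')>\max(p(h),p(h'))$, so $\kappa\ge3$. The case of $\aD$ and $\aD'$ is symmetric.

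Finally, let all four arms of a gate be active. The line $h''$ meets both sides of $\aD$ or both sides of $\aD'$. The high side of that arm has value greater than $p(h'')$, so it lies in a fourth component.
\end{proof}

\begin{proposition}\label{prop:unsat}
If $\Phi$ is unsatisfiable, then $I_\MP$ is prime.
\end{proposition}

\begin{proof}
Choose a closed set $W\ne V$ of least defect, and suppose that $\delta(W)\le0$. By Corollary~\ref{cor:criterion}, it suffices to reach a contradiction.

We claim that $W$ meets every joint. Suppose that it misses a joint $e$, and consider the rungs of the corridor of $e$, that is, the unit edges across it. Any two rungs span an inner interval. Since $W$ is closed, all rungs that meet $W$ do so on the same side or sides of the corridor. Add to $W$ the endpoints of $e$ on those sides, or one endpoint if no rung meets $W$. Every inner interval with a corner in $e$ is spanned by $e$ and another rung, so the new set $W'$ is closed. Either one vertex was added and the lattice is unchanged, or two were added and its rank has grown by one. Hence $\delta(W')=\delta(W)-1<0$. In particular $W'\ne V$, which contradicts the choice of $W$.

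The groups are therefore defined. Let $F$ be the graph whose vertices are the groups of all the pieces and whose edges are the active joints. A cycle of $F$ gives a closed trail. This trail is legal, because $\aL'$ and $\aD'$ are in different groups whenever all four arms of a gate are active. By Lemma~\ref{lem:trail}, $F$ is a forest.

The pieces have no cell in common, so $\Lambda_W$ contains the direct sum of the lattices $\Lambda_{W_\MQ}$. The vertices outside $W$ that belong to two pieces correspond to the active joints. Therefore
\[
\delta(W)\ \ge\ \sum_\MQ\delta_\MQ(W_\MQ)-|E(F)| .
\]
If $F$ has an edge, the right-hand side is at least $|V(F)|-|E(F)|\ge1$ by Lemma~\ref{lem:local}. If $F$ has none, it is at least $1$ because $W_\MQ\ne V(\MQ)$ for some piece. Both cases contradict $\delta(W)\le0$.
\end{proof}

From now on $\Phi$ is satisfiable. Fix a legal closed trail through each of the two chains, directed so that it enters its hub by $\aH_0$ and leaves by $\aH_1$.

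\begin{proposition}\label{prop:walk}
Each of the two trails gives a zig-zag walk of $\MP$.
\end{proposition}

\begin{proof}
Along the trail, mark the point $(1,1)$ in each passage $\aL\aD$ or $\aL\aR$, and the points $(-1,1)$ and $(-1,0)$ in the hub. Let $v_1,\dots,v_\ell$ be the marked points in order. Between the two marked points of the hub, take $I_i=[(-1,0),(2,1)]$. Otherwise let $I_i$ be the part of the corridor between $v_i$ and $v_{i+1}$. At each marked point the two intervals lie in opposite quadrants, which gives (Z1). Condition (Z2) is clear.

Crossings contain no $z_i$. Any other piece on the trail, except the hub, contains exactly one. It is $(1,2)$, $(2,1)$ or $(1,0)$, according as the trail enters by $\aL$, $\aD$ or $\aR$. The hub contains two, namely $(-1,2)$ and $(2,0)$. They lie in no common inner interval, because the cell $[(0,1),(1,2)]$ is missing from the hub. In all cases, no $z_i$ lies in the arm by which the trail leaves its piece.

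An inner interval containing $z_i$ and $z_j$ from different pieces would lie in a corridor ending in these two pieces. By the last observation, the trail does not run through this corridor. But then one end of the corridor is a bend or jog off the trail, and this piece contains no $z_i$. So (Z3) holds.
\end{proof}

\begin{proposition}\label{prop:sat}
The ideal $I_\MP$ is not radical, and $\height I_\MP<\rank(\MP)$.
\end{proposition}

\begin{proof}
We first construct a closed set. The \emph{shadow} of a passage $\aL\aD$ is the set of vertices of its piece with $x\le1$ and $y\le1$. The shadow of a passage $\aL\aR$, or of a passage of a crossing, is the line containing its tracks. The shadow of a hub consists of the vertices of $[-1,1]^2$ and of the four tracks. The indicator function of a shadow is orthogonal to $\partial C$ for every cell $C$ of the piece. Among the endpoints of joints, a shadow contains exactly those on the tracks of its own arms.

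Give weight $2$ to the two hubs and, outside the hubs, to the passages along the two trails, the bridge and the stem. Give weight $1$ to the passages along the loop and to both passages of the special fork. In each piece, form the weighted sum of the indicator functions of the shadows. These sums agree on the joints, so they define a function $f:V\to\ZZ_{\ge0}$ orthogonal to $\Lambda$. Hence $W=f^{-1}(0)$ is closed. It contains all the $z_i$ and $u_i$ of both walks: these are $(1,2),(2,1)$ in a passage $\aL\aD$, they are $(1,2),(1,0)$ in a passage $\aL\aR$, and they are $(-1,2),(2,0),(2,1),(-2,0)$ in a hub.

Let $\KK[\MP]_W$ be obtained by inverting the $x_w$ with $w\in W$. We write $g\approx g'$ if two of its elements differ by a factor that is a Laurent monomial in these variables. Let $\eta$ be the variable at the track endpoint of a joint of the loop. We claim that
\begin{equation}\label{eq:power}
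x_v\approx\eta^{f(v)}\qquad\text{for all }v\in V.
\end{equation}
We use the following rule: if two adjacent corners of an inner interval are in $W$, the variables at the other two are equivalent under $\approx$.

In a piece with one weighted shadow, all variables of the shadow are equivalent. For the vertices on a track this holds because the opposite side of the arm is in $W$, and the tracks of a passage outside a hub meet. A remaining vertex $(i,j)$ of the shadow of $\aL\aD$ is tied to $(1,j)$ by the interval $[(i,j),(1,2)]$. In a hub, the intervals $[(-1,j),(0,2)]$ for $j=-1,0,1$ and their rotations tie together all vertices of $[-1,1]^2$, and every track meets this square.

Two weighted shadows occur only in crossings and in the special fork. In a crossing, the variables on each track other than $x_{(1,1)}$ are equivalent, and $x_{(1,1)}\approx x_{(0,1)}x_{(1,0)}$. In the special fork, the variables on the track of $\aL$ are equivalent to $x_{(1,1)}$. The other variables of the shadows of $\aL\aD$ and $\aL\aR$ are equivalent to $x_{(1,0)}$ and $x_{(2,1)}$ respectively. Moreover $x_{(1,1)}\approx x_{(1,0)}x_{(2,1)}$. Following the loop we get $x_{(1,0)}\approx x_{(2,1)}\approx\eta$, and so $x_{(1,1)}\approx\eta^2$. The part of the network with weight $2$ is connected, and \eqref{eq:power} follows.

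On each trail choose a bend, and let $s_1,s_2$ be the vertices $(1,2)$ of these two bends. The vertex $s_k$ occurs exactly once among the $z_i,u_i$ of the $k$-th walk, and does not occur in the other walk. An inner interval with corner $s_k$ is either $[(0,0),(1,2)]$ or part of the corridor of $\aL$. In both cases,
\begin{equation}\label{eq:corner}
f\ge2\ \text{ at the two lower corners of the interval.}
\end{equation}

\emph{The ideal is not radical.} Let $\MW$ be the first walk and $g=\eta f_\MW$. Its marked points have $f(v_i)=2$. By \eqref{eq:power}, $g^2\approx x_{v_1}f_\MW^2=0$. Now let $t$ be an indeterminate and consider the substitution
\[
x_{s_1}\longmapsto t,\qquad x_v\longmapsto\varepsilon^{f(v)}\quad(v\ne s_1)
\]
with values in $\KK(t)[\varepsilon]/(\varepsilon^2)$. It kills the inner $2$-minors that do not involve $x_{s_1}$, because $f$ is orthogonal to $\Lambda$. It kills both terms of the others, by \eqref{eq:corner}. So it defines a homomorphism on $\KK[\MP]_W$, which sends $g$ to $\pm\varepsilon(t-1)\ne0$. Thus a localization of $\KK[\MP]$ has a nonzero nilpotent element, and $I_\MP$ is not radical.

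\emph{The height drops.} By \eqref{eq:power}, the group $\ZZ^V/(\Lambda+\ZZ^W)$ is cyclic. Hence
\[
\rank(\Lambda\cap\ZZ^W)\le\rank(\MP)+|W|-|V|+1 .
\]
For each walk, the vector $\sum_i(e_{z_i}-e_{u_i})=\sum_i\pm\partial I_i$ lies in $\Lambda\cap\ZZ^W$. By \eqref{eq:corner}, the coordinates $s_1$ and $s_2$ vanish on $\Lambda_W$. So these two vectors are linearly independent modulo $\Lambda_W$, and $\rank\Lambda_W\le\rank(\Lambda\cap\ZZ^W)-2$. This gives $\delta(W)\le-1$, and we conclude by \eqref{eq:dim}.
\end{proof}

Propositions~\ref{prop:unsat}, \ref{prop:walk} and~\ref{prop:sat} together prove Theorem~\ref{thm:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A polyomino has at most $|V|^2$ inner intervals. So one can check in polynomial time that a given set is closed, and compute its defect by Gaussian elimination. By Corollary~\ref{cor:criterion}, properties (1) and (2) are in coNP. A zig-zag walk is a list of distinct inner intervals and can be checked in polynomial time, so (3) is in coNP as well.

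Let $\MP$ be the network polyomino of $\Phi$. If $\Phi$ is unsatisfiable, then $I_\MP$ is prime. It is then radical of height $\rank(\MP)$, the ring $\KK[\MP]$ is Cohen--Macaulay, and $\MP$ has no zig-zag walk. If $\Phi$ is satisfiable, all of these properties fail, by Theorem~\ref{thm:reduction} and Corollary~\ref{cor:criterion}. Since $3$-SAT is NP-complete, the lower bounds follow.
\end{proof}

Network polyominoes have an unbounded number of holes, and for radicality we have proved only a lower bound. This leaves the following problem.

\begin{question}
Can the primality of $I_\MP$ be decided in polynomial time for every fixed number of holes? What is the exact complexity of deciding whether $I_\MP$ is radical?
\end{question}

\begin{thebibliography}{99}

\bibitem{CO} D. Cifuentes, S. Onn, \emph{On the complexity of toric ideals}, arXiv:1902.01484.

\bibitem{CN} C. Cisto, F. Navarra, \emph{Primality of closed path polyominoes}, J. Algebra Appl. 22 (2023).

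\bibitem{CNU} C. Cisto, F. Navarra, R. Utano, \emph{Primality of weakly connected collections of cells and weakly closed path polyominoes}, Illinois J. Math. 66 (2022).

\bibitem{CNV} C. Cisto, F. Navarra, D. Veer, \emph{Polyocollection ideals and primary decomposition of polyomino ideals}, J. Algebra 641 (2024), 498--529.

\bibitem{CDR} A. Conca, E. De Negri, M. E. Rossi, \emph{Koszul algebras and regularity}, in: Commutative Algebra, Springer, 2013, 285--315.

\bibitem{CHTV} A. Conca, J. Herzog, N. V. Trung, G. Valla, \emph{Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}, Amer. J. Math. 119 (1997), 859--901.

\bibitem{DKK} V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, \emph{Coherent fans in the space of flows in framed graphs}, FPSAC 2012, Discrete Math. Theor. Comput. Sci. Proc. AR (2012), 481--490.

\bibitem{ES} D. Eisenbud, B. Sturmfels, \emph{Binomial ideals}, Duke Math. J. 84 (1996), 1--45.

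\bibitem{FMS} K. G. Fischer, W. Morris, J. Shapiro, \emph{Mixed dominating matrices}, Linear Algebra Appl. 270 (1998), 191--214.

\bibitem{GMO} H. N. Gabow, S. N. Maheshwari, L. J. Osterweil, \emph{On two problems in the generation of program test paths}, IEEE Trans. Software Eng. 2 (1976), 227--231.

\bibitem{HH} J. Herzog, T. Hibi, \emph{Ideals generated by adjacent $2$-minors}, J. Commut. Algebra 4 (2012), 525--549.

\bibitem{HHM} J. Herzog, T. Hibi, S. Moradi, \emph{The height of binomial ideals and toric $K$-algebras with isolated singularity}, arXiv:2205.06715.

\bibitem{HQS} J. Herzog, A. A. Qureshi, A. Shikama, \emph{Gr\"obner bases of balanced polyominoes}, Math. Nachr. 288 (2015), 775--783.

\bibitem{HM} J. Herzog, S. Saeedi Madani, \emph{The coordinate ring of a simple polyomino}, Illinois J. Math. 58 (2014), 981--995.

\bibitem{HQ} T. Hibi, A. A. Qureshi, \emph{Nonsimple polyominoes and prime ideals}, Illinois J. Math. 59 (2015), 391--398.

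\bibitem{La} N. Larney, \emph{Primality of dilated closed path polyominoes}, arXiv:2609.30086.

\bibitem{MRR} C. Mascia, G. Rinaldo, F. Romeo, \emph{Primality of multiply connected polyominoes}, Illinois J. Math. 64 (2020), 291--304.

\bibitem{MRR2} C. Mascia, G. Rinaldo, F. Romeo, \emph{Primality of polyomino ideals by quadratic Gr\"obner basis}, Math. Nachr. 295 (2022).

\bibitem{NQ} F. Navarra, A. A. Qureshi, \emph{Recent advances in the theory of polyomino ideals}, arXiv:2511.22778.

\bibitem{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem{Qu} A. A. Qureshi, \emph{Ideals generated by $2$-minors, collections of cells and stack polyominoes}, J. Algebra 357 (2012), 279--303.

\bibitem{QSS} A. A. Qureshi, T. Shibuta, A. Shikama, \emph{Simple polyominoes are prime}, J. Commut. Algebra 9 (2017), 413--422.

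\bibitem{Sh} A. Shikama, \emph{Toric representation of algebras defined by certain nonsimple polyominoes}, J. Commut. Algebra 10 (2018), 265--274.

\bibitem{WG} H. Wang, J. Guo, \emph{A class of polyocollection ideals with quadratic Gr\"obner bases}, arXiv:2607.22108.

\bibitem{We} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
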